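\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers \numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\newcommand{\RP}{\mathbb RP}

\begin{document}

\title[Macroscopic dimension of non-spin 4-manifolds]{Macroscopic dimension of non-spin 4-manifolds: a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Daher and Dranishnikov asserts that $\dim_{mc}\Wi M\le3$ implies $\dim_{mc}\Wi M\le2$ when $M$ is a closed 4-manifold with residually finite fundamental group and non-spin universal cover. We show that this is false. The implication does hold if, in addition, the intersection form of $\Wi M$ is indefinite, and we prove this without bordism, surgery or residual finiteness. The corrected theorem still gives the intended application to positive scalar curvature.
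\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite{G} predicted that positive scalar curvature makes a universal cover lose two dimensions at large scale.

\smallskip
{\bf Gromov's Conjecture.} {\it If a closed $n$-manifold $M$ has positive scalar curvature, then $\dim_{mc}\Wi M\le n-2$.}

\begin{defn}
We write $\dim_{mc}X\le k$ if the metric space $X$ has a proper continuous map to a $k$-dimensional simplicial complex whose fibers have uniformly bounded diameter. The least such $k$ is the {\em macroscopic dimension} of $X$. Universal covers carry lifted metrics.
\end{defn}

A proof of the conjecture has been announced in~\cite{O}; it is not used here. Our subject is a related topological question of Gromov: does $\dim_{mc}\Wi M\le n-1$ force $\dim_{mc}\Wi M\le n-2$? Bolotov~\cite{B} found a spin 4-manifold for which it does not. Bolotov and Dranishnikov~\cite{BD} proved that it does when $n\ge5$ and $\Wi M$ is not spin. The main theorem of Daher and Dranishnikov~\cite{DD} is the corresponding assertion for $n=4$ and residually finite fundamental groups.

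That theorem cannot be given a simpler proof, because it is false.

\begin{thm}\label{A}
There is a closed oriented smooth 4-manifold $M$ such that $\pi_1(M)$ is residually finite, $\Wi M$ is not spin, and $\dim_{mc}\Wi M=3$.
\end{thm}

The faulty step in~\cite{DD} is identified in Remark~\ref{gap}. The missing hypothesis concerns the intersection form on $H_2(\Wi M;\Z)$. We call it {\em indefinite} if $a\cdot a$ takes both positive and negative values, and {\em semidefinite} otherwise.

\begin{thm}\label{B}
Let $M$ be a closed smooth 4-manifold such that $\Wi M$ is not spin and has indefinite intersection form. If $\dim_{mc}\Wi M\le3$, then $\dim_{mc}\Wi M\le2$.
\end{thm}

No condition on $\pi_1(M)$ is needed. Remark~\ref{sharp} settles the semidefinite case. Corollary~\ref{abelian} recovers the case of Gromov's Conjecture for which the theorem of~\cite{DD} was used.

The reason for the dichotomy is as follows. The obstruction to mapping a 4-manifold to a 2-complex lies in $\pi_3$ of a wedge of 2-spheres, which is a group of integral symmetric forms. A surface of self-intersection $\pm1$ allows one to add a square, with the corresponding sign. In general both signs are needed.

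The example combines the Kummer construction with Davis's cube complex for $\RP^2$, whose fundamental group was studied by Bestvina and Mess~\cite{BM}. Circle bundles also underlie Bolotov's example, and Coxeter groups were applied to macroscopic dimension by Marcinkowski~\cite{Ma}. In Theorem~\ref{B}, the plan of removing the last obstruction near translates of a fixed surface comes from~\cite{BD,DD}.

\section{Preliminaries}

Let $M$ be a closed connected smooth 4-manifold. Passing to a double cover, we assume it oriented. Put $X=\Wi M$ and $\pi=\pi_1(M)$, and lift a smooth triangulation to $X$. Let $K=X^{(2)}$, and let $C_i$ be the group of simplicial $i$-chains of $X$. Coefficients are integral unless shown, and distances in $K$ are measured in $X$.

The group $H_2(K)$ consists of the 2-cycles, and $H_2(A)\to H_2(K)$ is injective for each subcomplex $A$. By Poincar\'e duality, $H^3_c(X)\cong H_1(X)=0$, and the functionals on $H_2(X)$ given by finitely supported cocycles are exactly those of the form $b\mapsto a\cdot b$. By Wu's formula, $X$ is non-spin if and only if $a\cdot a$ is odd for some $a$.

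\subsection{Controlled maps}
A continuous map $f$ between subsets of $X$ is {\em controlled} if $\sup d(x,f(x))<\infty$. A homomorphism $C_i\to C_j$ is {\em controlled} if the image of every simplex is supported within a fixed distance of that simplex.

For a nonempty finite subcomplex $A\subset K$, let $\hat A$ be $A$ with a cone attached over $A^{(1)}$. It is homotopy equivalent to a wedge of 2-spheres, one for each triangle of $A$. Since $K$ is simply connected, the inclusion of $A$ extends to a cellular map
$$\kappa_A:\hat A\to K.$$
Up to translation there are finitely many $A$ of a given diameter. So we can choose the $\kappa_A$ with $\operatorname{diam}\kappa_A(\hat A)$ bounded in terms of $\operatorname{diam}A$.

\begin{lemma}\label{fill}
For each $R$ there is $R'$ with the following property. If the given object in $K$ has diameter at most $R$, then, within its $R'$-neighborhood in $K$:
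\begin{enumerate}
\item[(a)] two points can be joined, and a loop can be contracted;
\item[(b)] a 2-cycle is represented by a map of $S^2$;
\item[(c)] a map of a closed connected oriented surface which is zero on $H_2$ is null-homotopic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the smallest subcomplex containing the object. Each statement holds in the simply connected complex $\hat A$. For (b) this is the Hurewicz theorem. For (c), maps of the surface to $\hat A$ are classified by its second cohomology with coefficients in $\pi_2(\hat A)=H_2(\hat A)$. Now apply $\kappa_A$.
\end{proof}

\subsection{Macroscopic dimension and splittings}
A {\em splitting} is a controlled homomorphism $F:C_2\to C_2$ with
$$\partial F=\partial,\qquad F\partial=0.$$
The next lemma is a variant of \cite[Theorem 2.12]{BD} and \cite[Lemma 5.3]{Dr1}. We include a proof.

\begin{lemma}\label{split}
{\rm (1)} $\dim_{mc}X\le2$ if and only if there is a controlled map $X\to K$.

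{\rm (2)} If $\dim_{mc}X\le3$, then a splitting exists.
\end{lemma}
\begin{proof}
A controlled map is proper and has uniformly bounded fibers. This gives the ``if'' part of (1).

Suppose that a map $X\to Y$ witnesses $\dim_{mc}X\le n$. It is closed, so $Y$ has an open cover whose members have uniformly bounded preimages. Refining and pulling back, we get a locally finite cover of $X$ of multiplicity at most $n+1$ by uniformly bounded nonempty open sets $U_v$. Let $P$ be its nerve. A partition of unity and cellular approximation give a cellular map $g:X\to P$ sending each simplex $\sigma$ into the subcomplex spanned by those $v$ for which $U_v$ meets $\sigma$.

Send each $v$ to a vertex of $K$ nearest to $U_v$. By Lemma~\ref{fill}(a), this extends to a cellular map $r:P^{(2)}\to K$ with uniformly bounded images of simplices. If $n=2$, then $rg$ is controlled, which proves (1).

Let $n=3$. For a 3-simplex $\tau$ of $P$, the coefficient of $\tau$ in $g_\#(\cdot)$ is a 3-cocycle on $X$, since $P$ has no 4-simplices. Its support lies near the sets $U_v$ with $v\in\tau$. As $H^3_c(X)=0$, it equals $\delta\beta_\tau$ for a finitely supported cochain $\beta_\tau$. We can take the support of $\beta_\tau$ within a uniform distance of these $U_v$. Indeed, the cocycles supported in a finite subcomplex form a finitely generated group, and only finitely many subcomplexes occur up to translation.

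Define $h:C_2\to C_3(P)$ by $h(\sigma)=\sum_\tau\beta_\tau(\sigma)\tau$. Then $h\partial=g_\#$ on $C_3$. Hence the controlled homomorphism $F_0=r_\#(g_\#-\partial h)$ satisfies
$$F_0\partial=0,\qquad \partial F_0=(rg)_\#\partial.$$
By Lemma~\ref{fill}(a), $rg|_{X^{(1)}}$ is homotopic in $K$ to the inclusion, with uniformly bounded tracks. So there is a controlled $D:C_1\to C_2$ with $\partial Dz=z-(rg)_\#z$ for all 1-cycles $z$. Then $F=F_0+D\partial$ is a splitting.
\end{proof}

\subsection{Wedges of 2-spheres}
Let $\eta$ be either generator of $\pi_3(S^2)$.

\begin{lemma}\label{squares}
If $Y$ is homotopy equivalent to a wedge of $r$ two-spheres, then every element of $\pi_3(Y)$ has the form
$$\sum_{j=1}^{2r}(a_j^+\circ\eta-a_j^-\circ\eta),\qquad a_j^\pm\in\pi_2(Y).$$
\end{lemma}
\begin{proof}
By Whitehead's computation~\cite{W}, $\pi_3(Y)$ is the group of symmetric integral $r\times r$ matrices, with $a\circ\eta$ corresponding to $aa^T$. Such a matrix can be written as
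$$\sum_{i=1}^r(e_iv_i^T+v_ie_i^T+\epsilon_ie_ie_i^T),$$
where the $e_i$ are the standard basis vectors, $v_i\in\Z^r$ and $\epsilon_i\in\{0,1\}$. Now use $ev^T+ve^T=(e+v)(e+v)^T-ee^T-vv^T$.
\end{proof}

\subsection{Tilings}
Give $\pi$ a left-invariant word metric. For $T\subset\pi$, let $\partial T$ be the set of points of $T$ at distance 1 from $\pi\setminus T$.

\begin{lemma}\label{tiles}
Let $\pi$ be infinite, let $C$ be a positive integer, and suppose that the $\rho$-neighborhood of $\Gamma\subset\pi$ is all of $\pi$, where $\rho\ge1$. Then there are a partition of $\pi$ into uniformly bounded sets $T$ and pairwise disjoint sets $\Gamma_T\subset\Gamma$ such that $\Gamma_T$ lies within a uniform distance of $T$ and $|\Gamma_T|\ge C|\partial T|$.
\end{lemma}
\begin{proof}
Let $\beta$ be the cardinality of a $\rho$-ball.

Suppose that $\pi$ is amenable. Downarowicz, Huczek and Zhang~\cite{DHZ} proved that for every finite $J\subset\pi$ and every $\epsilon>0$, there is a partition of $\pi$ into left translates $T$ of finitely many finite sets, with $|TJ\setminus T|<\epsilon|T|$. So for any $\epsilon>0$ we can arrange that all but $\epsilon|T|$ points of each $T$ have their $\rho$-balls inside $T$. Then $|\partial T|\le\epsilon|T|$ and $|\Gamma\cap T|\ge(1-\epsilon)|T|/\beta$. Take $\epsilon$ small and $\Gamma_T=\Gamma\cap T$.

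Otherwise, take the $T$ to be single points and use a standard matching argument (compare~\cite{BW}). By F\o lner's criterion there is $R$ such that the $R$-neighborhood of every finite set $A$ has at least $C\beta|A|$ points. The $(R+\rho)$-neighborhood of $A$ then contains at least $C|A|$ points of $\Gamma$. Hall's marriage theorem for locally finite graphs assigns to each element of $\pi$ its own $C$ points of $\Gamma$ within distance $R+\rho$.
\end{proof}

\section{Proof of Theorem~\ref{A}}

The semidefinite case is governed by the following observation.

\begin{lemma}\label{definite}
If the intersection form of $X$ is semidefinite, then every controlled map $f:X\to K$ is zero on $H_2$.
\end{lemma}
\begin{proof}
A triangle $\sigma$ of $K$ defines a class $\sigma^*\in H^2_c(K)$, whose square lies in $H^4_c(K)=0$. Since $f$ is proper, we have a class $f^*\sigma^*\in H^2_c(X)$, and its Poincar\'e dual $a$ satisfies $a\cdot a=0$. By the Cauchy--Schwarz inequality, $a\cdot b=0$ for all $b\in H_2(X)$. But $a\cdot b$ is the coefficient of $\sigma$ in the cycle $f_*b$. As $\sigma$ is arbitrary, $f_*b=0$.
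\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
{\em The group.} Let $L$ be a flag triangulation of $\RP^2$, for example a barycentric subdivision, with vertices $1,\dots,n$. Let $Q$ be the union of those faces of $[-1,1]^n$ whose set of free coordinates is empty or is a simplex of $L$. This is a connected 3-dimensional cube complex in which every vertex has link $L$.

We use two standard facts \cite[\S1.2]{Da}. First, since $L$ is flag, the universal cover $E$ of $Q$ is CAT(0), hence contractible. Second, $\pi_1(Q)$ is a finite index subgroup of a right-angled Coxeter group. It is therefore finitely generated and linear, hence residually finite. Also, each square of $E$ lies in exactly two 3-cubes, because $L$ is a closed surface.

\smallskip
{\em The manifold.} Remove small open cone neighborhoods of the vertices of $Q$. The result is a compact 3-manifold $Q_0$ whose boundary components are projective planes; give it a smooth structure. Let $Q_0'$ be its orientation double cover, with deck involution $t$, and put
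$$M_0=(Q_0'\times S^1)/(x,z)\sim(tx,\bar z).$$
This is a circle bundle over $Q_0$. The involution reverses the orientations of both factors, so $M_0$ is orientable. Fix an orientation. Each boundary component is
$$(S^2\times S^1)/(x,z)\sim(-x,\bar z),$$
that is, $S^2\times[0,1]$ with antipodal points identified at each end. This is $\RP^3\#\RP^3$. It has an orientation-reversing diffeomorphism, induced by $(x,z)\mapsto(x,\bar z)$.

Let $N$ be the boundary connected sum of two copies of the disk bundle over $S^2$ with Euler number $+2$, and let $B=N\#\CP^2$. Then $B$ is simply connected, its intersection form is $\operatorname{diag}(2,2,1)$, and $\partial B\cong\RP^3\#\RP^3$. Glue a copy of $B$ to each boundary component of $M_0$ so that the orientations match. The diffeomorphism above makes this possible at every component. Call the resulting closed oriented manifold $M$.

Extend the bundle projection to $p:M\to Q$ by sending a boundary collar in each copy of $B$ to the corresponding cone, and the rest of that copy to the vertex. By van Kampen's theorem, gluing in the copies of $B$ kills the fundamental groups of the boundary components of $M_0$. These contain the circle fiber and map onto the fundamental groups of the boundary components of $Q_0$. Hence $p_*:\pi_1(M)\to\pi_1(Q)$ is an isomorphism.

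So $\pi_1(M)$ is residually finite, and the lift $X\to E$ of $p$ shows that $\dim_{mc}X\le3$. Since $X$ contains a sphere of self-intersection $1$, it is not spin.

\smallskip
{\em The form of $X$ is semidefinite.} Let $X_0\subset X$ and $E_0\subset E$ be the preimages of $M_0$ and $Q_0$. The manifold $X$ is obtained from $X_0$ by attaching copies of $B$ along rational homology spheres. Thus $H_2(X;\Q)$ is the orthogonal sum of $H_2(X_0;\Q)$ and positive definite summands. We show that the form vanishes on $H_2(X_0;\Q)$.

The contractible space $E$ is obtained from $E_0$ by coning off copies of $\RP^2$, which is rationally acyclic. Hence $H_2(E_0;\Q)=0$. Let $E_0'$ be the orientation double cover of $E_0$, so that $E_0'\times S^1$ double covers $X_0$. By transfer, each class in $H_2(X_0;\Q)$ is the image of an invariant class
$$a\times[\mathrm{pt}]+c\times[S^1],\qquad a\in H_2(E_0';\Q),\quad c\in H_1(E_0';\Q).$$
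Here $a$ is invariant under the involution, so $a=0$, because the invariant part of $H_2(E_0';\Q)$ is $H_2(E_0;\Q)$. Therefore $H_2(X_0;\Q)$ is spanned by singular tori lying over loops in $E_0$. Any two loops in the 3-manifold $E_0$ can be moved apart, so these classes have zero intersection numbers.

\smallskip
{\em The lower bound.} Suppose that $\dim_{mc}X\le2$. By Lemmas~\ref{split} and~\ref{definite}, there is a controlled map $f:X\to K$ which is zero on $H_2$.

Let $\tilde p:X\to E$ lift a cellular approximation of $p$. Since $Q^{(2)}$ is 2-dimensional, some map $Q^{(2)}\to M$ induces $p_*^{-1}$. Lift it to $s:E^{(2)}\to X$ so that $\tilde ps$ is equivariant. Then
$$\phi=\tilde p\circ f\circ s:E^{(2)}\to E^{(2)}$$
is zero on $H_2$ and moves every point by at most some constant $R$.

Let $y$ be the center of a 3-cube of $E$. Let $c$ be the sum of all 3-cubes, oriented arbitrarily, which meet the closed $R$-ball about $y$. Let $\bar z$ be the reduction mod 2 of the integral cycle $z=\partial c$. Modulo 2, the chain $c$ generates $H_3(E,E\setminus y;\Z_2)=\Z_2$. Since $E$ is contractible, it follows that
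$$[\bar z]\ne0\quad\text{in }H_2(E\setminus y;\Z_2).$$
Each square meeting the ball lies in exactly two cubes of $c$. Hence $\bar z$ is supported outside the ball. On this support the geodesic homotopy from the inclusion to $\phi$ avoids $y$, so $[\bar z]=\phi_*[\bar z]$ in $H_2(E\setminus y;\Z_2)$. But $\phi_*[z]=0$ already in $H_2(E^{(2)})$, and $E^{(2)}\subset E\setminus y$. This contradiction shows that $\dim_{mc}X=3$.
\end{proof}

\begin{rem}\label{gap}
In the proof of Theorem 3.3 in the arXiv text of~\cite{DD}, surgery on 2-spheres in a 5-dimensional bordism $W$ from $V_\gamma$ to $N_\gamma$ is used to make $\pi_2(W)\to\pi_2(BSO)$ injective. In dimension 5 such a surgery replaces $S^2\times D^3$ by $D^3\times S^2$ and can create new elements of $\pi_2$.

In fact the conclusion drawn there, $H_2(W,V_\gamma)=0$, makes $H_2(V_\gamma;\Q)\to H_2(W;\Q)$ surjective and, by duality, makes $H_2(N_\gamma;\Q)\to H_2(W;\Q)$ injective. So it forces $b_2(N_\gamma)\le b_2(V_\gamma)$. Nothing in the construction ensures this, and interior surgery does not change $N_\gamma$. The objection does not apply to the higher-dimensional bordisms of~\cite{BD}.

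The same step appears in \cite[\S6]{Dr2}. There it is claimed that the classifying map of an inessential 4-manifold with non-spin universal cover and fundamental group of type $FP_3$ deforms into the 2-skeleton. Our map $p:M\to Q$ contradicts that claim as well.
\end{rem}

\section{Proof of Theorem~\ref{B}}

The theorem is trivial for finite $\pi$, so let $\pi$ be infinite. Fix a splitting $F$, which exists by Lemma~\ref{split}. The two hypotheses on the intersection form are used only in the next lemma.

\begin{lemma}\label{units}
There are classes in $H_2(X)$ of self-intersection $+1$ and $-1$.
\end{lemma}
\begin{proof}
The set of numbers $a\cdot a$ is closed under addition, because any two cycles can be made disjoint by a deck transformation. It contains numbers of both signs, so it is a subgroup $m\Z$ with $m>0$. Since $X$ is not spin, $m$ is odd. By polarization, $m$ divides every $a\cdot b$. Equivalently,
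\begin{equation}\label{div}
\xi(z)\in m\Z\quad\text{for all finitely supported 2-cocycles $\xi$ and 2-cycles $z$.}
\end{equation}

Fix such $\xi$ and $z$. The coefficient of a given triangle in $F(\cdot)$ is a finitely supported cocycle. By \eqref{div}, $Fz=mz'$ for some chain $z'$, which is a cycle. Hence $\xi(Fz)=m\xi(z')\in m^2\Z$.

Next, $1-F$ takes values in cycles, so $\xi\circ(1-F)=m\xi'$ for a finitely supported cochain $\xi'$. This is a cocycle, since $\xi\partial=0$ and $F\partial=0$. Hence $\xi(z-Fz)=m\xi'(z)\in m^2\Z$.

Adding, we get $\xi(z)\in m^2\Z$. Thus $m^2$ divides every intersection number, in particular $m$. So $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Represent the classes of Lemma~\ref{units} by closed connected oriented embedded surfaces $\Sigma_\pm$, made disjoint by a translation. Choose a small round open ball inside each 4-simplex of $M$, with closure missing the images of $\Sigma_\pm$. Remove the lifts of these balls from $X$ to obtain $X^\circ$. We call removed balls {\em holes}, and orient their boundaries as boundaries of balls in $X$.

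Let $V_\pm$ be disjoint closed tubular neighborhoods of $\Sigma_\pm$ in the interior of $X^\circ$. Let $W$ be a compact neighborhood of $V_+\cup V_-$, and let $\Gamma\subset\pi$ be maximal such that the sets $\gamma W$, $\gamma\in\Gamma$, are pairwise disjoint. By maximality, all of $\pi$ lies within a bounded distance of $\Gamma$. We call the sets $\gamma V_\pm$, $\gamma\in\Gamma$, the {\em tubes}.

\smallskip
{\em Step 1. There is a controlled map $f:X^\circ\to K$ that is constant on each tube.}

For each surface $\Sigma=\gamma\Sigma_\pm$, $\gamma\in\Gamma$, choose a simplicial cycle $z_\Sigma$ in its class and a finitely supported dual cocycle $\xi_\Sigma$, by translating fixed choices for $\Sigma_\pm$. Replace $F$ by
$$c\mapsto F(c)-\sum_\Sigma(\Sigma\cdot\Sigma)\,\xi_\Sigma(c)\,F(z_\Sigma).$$
This is again a splitting. Since the surfaces are disjoint and $\Sigma\cdot\Sigma=\pm1$, it vanishes on every $z_\Sigma$.

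Let $f$ be the identity on $X^{(1)}$. On a triangle $\sigma$, let it be the inclusion plus a sphere representing the cycle $F\sigma-\sigma$, as in Lemma~\ref{fill}(b). Then $f$ induces $F$ on $C_2$. Since $F\partial=0$, Lemma~\ref{fill}(c) extends $f$ to a controlled map on $X^{(3)}$. Radial retraction extends it to $X^\circ$.

Now $f_*[\Sigma]=F(z_\Sigma)=0$. By Lemma~\ref{fill}(c), the restrictions of $f$ to the tubes have uniformly bounded null-homotopies. Using collars of the tubes, we deform $f$ to be constant on each of them.

\smallskip
{\em Step 2. Making the target small on each tile.}

Let $\Phi$ be a union of 4-simplices, one from each $\pi$-orbit. Use the word metric for the generating set $\{g: g\Phi\cap\Phi\ne\emptyset\}$. Since $f$ is controlled, there is $C_0$ such that each $f(g\Phi\cap X^\circ)$ lies in a subcomplex of $K$ with at most $C_0$ triangles, within a uniform distance of $g\Phi$.

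Apply Lemma~\ref{tiles} with $C=2C_0$, and call the sets $T\Phi$ {\em tiles}. The frontier of $T\Phi$ lies in $(\partial T)\Phi\cap X^{(3)}$. Its image under $f$ therefore lies in a nonempty subcomplex $A_T\subset K$, within a uniform distance of $T\Phi$, with at most $C_0|\partial T|\le|\Gamma_T|/2$ triangles.

Since $K$ is 2-dimensional and $\hat A_T$ is simply connected, the inclusion $A_T\subset\hat A_T$ extends to a map $\lambda_T:K\to\hat A_T$. On $T\Phi\cap X^\circ$, replace $f$ by $\kappa_{A_T}\lambda_Tf$. Nothing changes on the frontiers, so the new map is continuous. It is controlled because the tiles are uniformly bounded.

It is also still constant on each tube. This is clear if the tube meets only one tile. Otherwise the tube meets the frontier of each tile $T\Phi$ that it meets, so its image point lies in $A_T$ and is fixed by $\kappa_{A_T}\lambda_T$.

On the boundaries of the holes in $T\Phi$, the map now factors through $\hat A_T$. Let $\theta_T\in\pi_3(\hat A_T)$ be the sum of the resulting classes.

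\smallskip
{\em Step 3. Cancelling $\theta_T$.}

The Thom class of $V_\pm$ is induced by a map $q:(V_\pm,\partial V_\pm)\to(\CP^2,*)$, with $*\in\CP^1$. The degree of $q$ is $\Sigma_\pm\cdot\Sigma_\pm=\pm1$. We may assume that, over a small open ball $\Delta$ whose closure misses $\CP^1$, the map $q$ consists of finitely many diffeomorphisms of balls. Their signs add up to $\pm1$.

There is a retraction $\CP^2\setminus\Delta\to\CP^1=S^2$. Its restriction to $\partial\Delta$ is a generator of $\pi_3(S^2)$, which we call $-\eta$. Composing it with $q$, we get a map
$$q_\pm:V_\pm\setminus q^{-1}(\Delta)\to S^2$$
sending $\partial V_\pm$ to $*$. Its classes on the boundaries of the removed balls add up to $\mp\eta$.

By Lemma~\ref{squares} and the bound on the number of triangles in $A_T$, we can write
$$\theta_T=\sum_{\gamma\in\Gamma_T}(a^+_\gamma\circ\eta-a^-_\gamma\circ\eta),\qquad a_\gamma^\pm\in\pi_2(\hat A_T).$$
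Push $a_\gamma^\pm$ into $K$ by $\kappa_{A_T}$, and move its base point to $f(\gamma V_\pm)$ along a path of uniformly bounded length. Make new holes $\gamma q^{-1}(\Delta)$ in the tube $\gamma V_\pm$. On the rest of that tube, replace the constant map by $a_\gamma^\pm\circ q_\pm\circ\gamma^{-1}$. The sets $\Gamma_T$ are disjoint, so no tube is used twice, and $f$ remains controlled.

Assign to $T$ the old holes in $T\Phi$ and the new holes in the tubes indexed by $\Gamma_T$. They lie within a uniform distance of $T\Phi$. Join them, along thin neighborhoods of arcs, into a single ball $B_T$. By general position, these balls can be taken disjoint and uniformly bounded.

Choose a subcomplex $A'_T\subset K$ of uniformly bounded diameter that contains $\kappa_{A_T}(\hat A_T)$, the base point paths just used, and the image of $B_T$ minus its holes. In the simply connected complex $\hat A'_T$, the class of $f|_{\partial B_T}$ is the sum of the classes of the holes. It is therefore the image of
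$$\theta_T+\sum_{\gamma\in\Gamma_T}(-a^+_\gamma\circ\eta+a^-_\gamma\circ\eta)=0.$$
Extend $f|_{\partial B_T}$ over $B_T$ in $\hat A'_T$ and apply $\kappa_{A'_T}$. This gives a controlled map $X\to K$, so $\dim_{mc}X\le2$.
\end{proof}

\begin{rem}\label{sharp}
If the form of $X$ is semidefinite, then $\dim_{mc}X\le2$ if and only if there is a controlled map $\phi:K\to K$ which is zero on $H_2$. Together with Theorem~\ref{B}, this describes all exceptions to the statement of~\cite{DD} among smooth manifolds.

Necessity follows from Lemmas~\ref{split} and~\ref{definite}. Conversely, $\phi$ extends to a controlled map $f:X^{(3)}\to K$ by Lemma~\ref{fill}(c). For a 4-simplex $\sigma$, choose a subcomplex $A\supset f(\partial\sigma)$ of uniformly bounded diameter. The map $\phi\kappa_A$ is zero on $H_2$, and $\hat A$ has the homotopy type of a wedge of 2-spheres. As in Lemma~\ref{fill}(c), $\phi\kappa_A$ has a uniformly bounded null-homotopy. Hence $\phi f$ extends to a controlled map $X\to K$.
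\end{rem}

\begin{cor}\label{abelian}
Let $M$ be a closed 4-manifold of positive scalar curvature with abelian fundamental group and non-spin universal cover. Then $\dim_{mc}\Wi M\le2$.
\end{cor}
\begin{proof}
Passing to a finite cover, assume that $M$ is oriented and $\pi=\Z^n$. Let $u:M\to T^n$ be the classifying map. For $n\le2$ its lift proves the claim, so let $n\ge3$.

By Schoen and Yau~\cite{SY}, $M$ has no map of nonzero degree to $T^4$. Projecting to the coordinate 4-tori gives $u_*[M]=0$. A classifying map that kills the fundamental class of a closed oriented 4-manifold deforms into the 3-skeleton~\cite{Ba}, so $\dim_{mc}X\le3$. It remains to show that the form of $X$ is indefinite.

The map $u^*$ embeds $H^2(T^n;\Q)$ in $H^2(M;\Q)$ as an isotropic subspace. Hence $b^\pm(M)\ge\binom n2\ge n$, and
$$\chi(M)\pm\operatorname{sign}(M)=2-2n+2b^\pm(M)\ge2.$$
The left side is multiplicative in finite covers, so $M_k=X/k\Z^n$ has $b^\pm(M_k)\ge k^n$.

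Let $U$ be the interior of $\{1,\dots,k\}^n\Phi\subset X$, with $\Phi$ as above. It embeds in $M_k$, and its complement is a subcomplex $Z$ with $O(k^{n-1})$ simplices. By duality, the cokernel of $H_2(U;\Q)\to H_2(M_k;\Q)$ embeds in $H^2(Z;\Q)$, so it has dimension $O(k^{n-1})$. For large $k$, the image therefore contains classes of both positive and negative square. Since $U\subset X$, Theorem~\ref{B} applies.
\end{proof}

\noindent{\bf Question.} Does the statement of~\cite{DD} hold for abelian fundamental groups without the curvature assumption?

\end{document}
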